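# On well-posedness of forward–backward SDEs—A direct approach by barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ma, Wu, Zhang and Zhang on the well-posedness, over an arbitrary time interval, of one-dimensional fully coupled forward–backward stochastic differential equations (FBSDEs) with random Lipschitz coefficients. A single change of variables gives local solvability in all cases. A Gronwall estimate, stopped when two forward trajectories meet, keeps the slope of the decoupling field between two deterministic barriers. The characteristic BSDE, BMO estimates and changes of measure are not needed. We also show that one sub-case of the theorem and its mirror image are false as printed, and we prove them under the growth condition that the original argument uses implicitly.

## 1. Introduction

Coupled forward–backward systems arise throughout stochastic control and mathematical finance. Lipschitz coefficients do not guarantee that such a system has a solution, and PDE methods are of limited use when the coefficients are random. We consider the scalar equation

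$$
\begin{cases}
X_t=x+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s,Z_s)\,dB_s,\\[2pt]
Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,
\end{cases}\qquad t\in[0,T].\tag{1.1}
$$

Each of the three classical methods has its own restriction. The *contraction method* [2, 13] needs a short interval or a comparable smallness condition. The *four step scheme* [10] needs deterministic coefficients and a nondegenerate diffusion. The *method of continuation* [6, 14, 15] needs monotonicity. See [12] for all three.

Building on Delarue [3] and Zhang [16], Ma, Wu, Zhang and Zhang [11] solved (1.1) under much broader conditions. They construct a random field $u$, Lipschitz in space, such that

$$Y_t=u(t,X_t).\tag{1.2}$$

To bound its slope, they form the quotient $\Delta Y/\Delta X$ of the differences of two solutions. This quotient solves a BSDE with quadratic growth. BMO estimates show that the denominator never vanishes, and Kobylanski's comparison theorem [8] bounds the quotient by the solutions of two ODEs. Three separate small-time theorems supply the local solutions. We know of no other proof of the full result. The extensions in [4, 5, 7] also work with a quotient or a derivative.

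The purpose of this paper is to prove the main result of [11], Theorem 7.4 there, together with its companion Theorem 7.3, by elementary means. The proof rests on two observations.

First, suppose that the slopes of the terminal function lie in an interval with midpoint $m$, and that this interval stays away from $1/\partial_z\sigma$. Replacing $Y$ by $Y-mX$ then produces an equation to which the contraction method applies.

Second, no division is needed to prove $\Delta Y\le k\,\Delta X$ for a deterministic function $k$. As long as $\Delta X\ge0$, the process $\Delta Y-k\,\Delta X$ satisfies a backward inequality to which Gronwall's lemma applies. If $\Delta X$ reaches zero, this process vanishes too, which is the terminal condition the argument needs.

One qualification is necessary. In one sub-case of [11, Theorem 7.4] and its mirror image, the printed hypotheses allow $\partial_z\sigma$ to approach zero. Uniqueness can then fail, as an explicit linear example shows. We prove that sub-case under an additional growth condition, which is automatic when $\partial_z\sigma$ is bounded away from zero. All other cases are proved as stated.

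The paper is organized as follows. Section 2 fixes the setting and Section 3 introduces barriers. Section 4 treats small intervals and contains the two main steps. Section 5 passes to arbitrary duration. Section 6 derives the theorems of [11], gives the counterexample, and identifies the ideas taken from earlier work. The Appendix contains the classical contraction argument.

## 2. The decoupling field

Let $B$ be a one-dimensional Brownian motion and $(\mathcal F_t)$ its augmented filtration. All processes are real-valued. We write $\Theta=(X,Y,Z)$ and $|\xi|_2=(\mathbb E\xi^2)^{1/2}$. The following assumption is in force throughout.

**Assumption 2.1.** For fixed spatial arguments, $b,\sigma,f$ are progressively measurable and $g$ is $\mathcal F_T$-measurable. All four functions are $K$-Lipschitz in each spatial variable, for some constant $K>0$, and

$$I_0^2:=\mathbb E\Big[\Big(\int_0^T(|b|+|f|)(t,0,0,0)\,dt\Big)^2+\int_0^T\sigma(t,0,0,0)^2\,dt+g(0)^2\Big]<\infty .$$

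On a subinterval $[t_1,t_2]$ we consider

$$
\begin{cases}
dX_t=b(t,\Theta_t)\,dt+\sigma(t,\Theta_t)\,dB_t, & X_{t_1}=\eta,\\
dY_t=-f(t,\Theta_t)\,dt+Z_t\,dB_t, & Y_{t_2}=\varphi(X_{t_2}),
\end{cases}\tag{2.1}
$$

where $\eta\in L^2(\mathcal F_{t_1})$ and $\varphi(x)\in L^2(\mathcal F_{t_2})$ for each $x$. Solutions are always taken in the space $\mathbb L^2$ of progressively measurable triples with $X,Y$ continuous and

$$\|\Theta\|^2:=\mathbb E\Big[\sup_t\,(X_t^2+Y_t^2)+\int_{t_1}^{t_2}Z_t^2\,dt\Big]<\infty .$$

**Definition 2.2** ([11]). A progressively measurable random field $u$ with $u(T,\cdot)=g$ is a *decoupling field* if the following holds for some $\delta>0$. Whenever $0<t_2-t_1\le\delta$ and $\eta\in L^2(\mathcal F_{t_1})$, equation (2.1) with $\varphi=u(t_2,\cdot)$ has a unique solution, and almost surely this solution satisfies (1.2) on $[t_1,t_2]$. The field is *regular* if it is uniformly Lipschitz in $x$.

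For an interval $I$ and a number $a$, put $Ia=\{ka:k\in I\}$. A function $\varphi$ *has slopes in* $I$ if $\varphi(x)-\varphi(x')\in I(x-x')$ for all $x,x'$.

**Remark 2.3.** Let $\Theta,\Theta'$ be solutions on $[t,t_2]$ with the same terminal function, and let $G\in\mathcal F_t$. Then $1_G\Theta+1_{G^c}\Theta'$ is also a solution, because $1_G$ commutes with integration over subintervals of $[t,t_2]$.

## 3. Some preliminary analysis

Let $\theta=(x,y,z)$ and $\theta'=(x',y',z')$ differ in all three coordinates, and let $\Delta$ denote the unprimed value minus the primed one. Put $h=\Delta g/\Delta x$. For $\psi=b,\sigma,f$, put

$$
\psi_1=\frac{\psi(t,x,y,z)-\psi(t,x',y,z)}{\Delta x},\quad
\psi_2=\frac{\psi(t,x',y,z)-\psi(t,x',y',z)}{\Delta y},\quad
\psi_3=\frac{\psi(t,x',y',z)-\psi(t,x',y',z')}{\Delta z}.
$$

These quotients are bounded by $K$, and $\Delta\psi=\psi_1\Delta x+\psi_2\Delta y+\psi_3\Delta z$. As in [11], define

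$$F_t(k)=f_1+f_2k+k(b_1+b_2k)+\frac{(f_3+b_3k)\,k\,(\sigma_1+\sigma_2k)}{1-\sigma_3k}.\tag{3.1}$$

A condition on these quantities is understood to hold for all such $\theta,\theta'$, outside one null set of $(t,\omega)$, or of $\omega$ in the case of $h$.

To see where $F$ comes from, suppose that two solutions satisfy $\Delta Y=k\,\Delta X$ for a deterministic function $k$. Matching martingale parts gives $\Delta Z=k\,\Delta\sigma$, and matching drifts gives $\dot k+F_t(k)=0$. We turn this equation into a pair of inequalities.

**Definition 3.1.** Lipschitz functions $\underline k\le\overline k$ on $[0,T]$, with values in a compact interval $J$, form a *pair of barriers* if, for some $\kappa>0$,

- **(B1)** $|1-\sigma_3k|\ge\kappa$ for all $k\in J$;
- **(B2)** $h\le\overline k_T$ and $\frac{d}{dt}\overline k_t+F_t(\overline k_t)\le0$;
- **(B3)** $h\ge\underline k_T$ and $\frac{d}{dt}\underline k_t+F_t(\underline k_t)\ge0$.

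We call $\overline k$ an *upper barrier* and $\underline k$ a *lower barrier*, and we write $J_t=[\underline k_t,\overline k_t]$.

Through the end of Section 5, $C$ and $\delta$ denote positive constants depending only on $T,K,\kappa,J$, unless stated otherwise.

**Lemma 3.2.** *Let $(\underline k,\overline k)$ be a pair of barriers and let $k=\overline k$. For almost every $(t,\omega)$ and all $\theta,\theta'\in\mathbb R^3$ with $\Delta x\ge0$,*

$$\Delta f+k\,\Delta b+\dot k\,\Delta x\le C\big(|\Delta y-k\,\Delta x|+|\Delta z-k\,\Delta\sigma|\big).\tag{3.2}$$

*For $k=\underline k$, the same bound holds for the negative of the left side.*

*Proof.* Both sides are continuous in $(\theta,\theta')$, so we may assume that all coordinates differ. Put $p=\Delta y-k\,\Delta x$ and $q=\Delta z-k\,\Delta\sigma$. Then

$$\Delta y=k\,\Delta x+p,\qquad (1-\sigma_3k)\,\Delta z=k(\sigma_1+\sigma_2k)\,\Delta x+k\sigma_2\,p+q .$$

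Substitute these into $\Delta f+k\,\Delta b$. With $\gamma=(f_3+b_3k)/(1-\sigma_3k)$ we get

$$\Delta f+k\,\Delta b+\dot k\,\Delta x=\big(\dot k+F_t(k)\big)\Delta x+(f_2+b_2k+\gamma k\sigma_2)\,p+\gamma\,q .$$

The coefficients of $p$ and $q$ are bounded by (B1). The first term on the right has the required sign by (B2) or (B3). ∎

## 4. The small duration case

We start from the classical contraction result, see [12, Theorem I.5.1]. A proof is included in the Appendix.

**Lemma 4.1.** *Suppose that $\sigma$ is $\ell$-Lipschitz in $z$ and $\varphi$ is $r$-Lipschitz, where $\ell>0$ and $\ell r<1$. There are $\delta,C>0$, depending only on $K,\ell,r$, such that (2.1) has a unique solution whenever $t_2-t_1\le\delta$. The solutions with initial values $\eta,\eta'$ satisfy*

$$\|\Theta\|\le C\big(|\eta|_2+|\varphi(0)|_2+I_0\big),\qquad |Y_{t_1}-Y'_{t_1}|_2\le C\,|\eta-\eta'|_2 .\tag{4.1}$$

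One change of variables replaces the condition $\ell r<1$ by (B1).

**Theorem 4.2.** *Suppose that (B1) holds and that $\varphi$ has slopes in $J$. Then the conclusions of Lemma 4.1 hold, with constants depending only on $T,K,\kappa,J$.*

*Proof.* We may set $\sigma=0$ on the null set where (B1) fails. Write $J=[m-r,m+r]$. The affine function $k\mapsto1-\sigma_3k$ has no zero in $J$, so its least modulus on $J$ is $|1-m\sigma_3|-r|\sigma_3|$. Hence

$$|1-m\sigma_3|\ge r|\sigma_3|+\kappa.\tag{4.2}$$

In particular, the continuous map $z\mapsto z-m\sigma(t,x,y,z)$ multiplies distances by at least $\kappa$, so it is a bijection of $\mathbb R$. Its inverse $w\mapsto\zeta(t,x,y,w)$ satisfies

$$\kappa|\Delta\zeta|\le|\Delta w|+|m|K(|\Delta x|+|\Delta y|),\qquad \kappa|\zeta(t,0,0,0)|\le|m\,\sigma(t,0,0,0)|.\tag{4.3}$$

It is progressively measurable because $\zeta=\inf_{q\in\mathbb Q}\{q+\kappa^{-1}|q-m\sigma(t,x,y,q)-w|\}$.

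Now put

$$\tilde Y=Y-mX,\qquad \tilde Z=Z-m\,\sigma(t,\Theta).$$

By (4.3), the map $\Theta\mapsto(X,\tilde Y,\tilde Z)$ is a bijection of $\mathbb L^2$. The triple $\Theta$ solves (2.1) if and only if $(X,\tilde Y,\tilde Z)$ solves the equation with the same initial value, terminal function $\varphi(x)-mx$, and coefficients

$$(\tilde b,\tilde\sigma,\tilde f)(t,x,\tilde y,\tilde z)=(b,\sigma,f+mb)\big(t,\,x,\,\tilde y+mx,\,\zeta(t,x,\tilde y+mx,\tilde z)\big).$$

Again by (4.3), these satisfy Assumption 2.1 with $K$ and $I_0$ replaced by $C$ and at most $CI_0$.

The new terminal function is $r$-Lipschitz. The difference quotients of $\tilde\sigma$ in $\tilde z$ have the form $\sigma_3/(1-m\sigma_3)$, so by (4.2) their modulus is at most

$$\frac{|\sigma_3|}{r|\sigma_3|+\kappa}\le\frac{K}{rK+\kappa}=:\ell .$$

Since $\ell r<1$, Lemma 4.1 applies to the new equation. The estimates (4.1) transfer back to $\Theta$ by (4.3) and $Y=\tilde Y+mX$. ∎

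We fix this $\delta$ from now on. The next theorem shows that the barriers are never crossed.

**Theorem 4.3.** *Let $(\underline k,\overline k)$ be a pair of barriers, let $t_2-t_1\le\delta$, and let $\varphi$ have slopes in $J_{t_2}$. Then any two solutions of (2.1), with arbitrary initial values, almost surely satisfy*

$$\Delta Y_t\in J_t\,\Delta X_t\qquad\text{for all }t\in[t_1,t_2].\tag{4.4}$$

*Proof. Step 1.* Let $G\in\mathcal F_t$. Applying (4.1) on $[t,t_2]$ to the solutions $1_G\Theta+1_{G^c}\Theta'$ and $\Theta'$ gives

$$\mathbb E[1_G|\Delta Y_t|^2]\le C^2\,\mathbb E[1_G|\Delta X_t|^2].$$

Since $G$ is arbitrary and the paths are continuous, almost surely

$$|\Delta Y_t|\le C|\Delta X_t|\qquad\text{for all }t\in[t_1,t_2].\tag{4.5}$$

*Step 2.* By continuity it suffices to prove (4.4) at a fixed $t$. Exchanging the two solutions on the event $\{\Delta X_t<0\}$, as Remark 2.3 allows, we may assume $\Delta X_t\ge0$. Put

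$$\tau=\inf\{s\ge t:\Delta X_s=0\}\wedge t_2,\qquad U=\Delta Y-\overline k\,\Delta X,\qquad V=\Delta Z-\overline k\,\Delta\sigma .$$

We have $U_\tau\le0$. Indeed, if $\Delta X_\tau=0$, then $U_\tau=0$ by (4.5). Otherwise $\tau=t_2$ and $\Delta X_{t_2}>0$, and the slopes of $\varphi$ are at most $\overline k_{t_2}$.

On $[t,\tau]$ we have $\Delta X\ge0$, so Lemma 3.2 gives

$$dU=-D\,ds+V\,dB,\qquad D:=\Delta f+\overline k\,\Delta b+\dot{\overline k}\,\Delta X\le C(|U|+|V|).$$

Apply Itô's formula to $(U^+)^2$ between $s\wedge\tau$ and $\tau$. The stochastic integral is a martingale, since $\sup|U|$ and $(\int V^2)^{1/2}$ are square integrable. Moreover,

$$2U^+D-1_{\{U>0\}}V^2\le(2C+C^2)(U^+)^2\qquad\text{on }[t,\tau].$$

Therefore $e(s):=\mathbb E[(U^+_{s\wedge\tau})^2]$ satisfies

$$e(s)\le(2C+C^2)\int_s^{t_2}e(s')\,ds',\qquad s\in[t,t_2].$$

Gronwall's lemma gives $e(t)=0$, that is, $\Delta Y_t\le\overline k_t\,\Delta X_t$. The same argument applied to $\underline k\,\Delta X-\Delta Y$ gives the lower bound. ∎

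## 5. Well-posedness over an arbitrary duration

**Theorem 5.1.** *Suppose that a pair of barriers exists.*

*(i) For every $s\in[0,T]$ and $\eta\in L^2(\mathcal F_s)$, equation (2.1) on $[s,T]$ with $\varphi=g$ has a unique solution $\Theta^{s,\eta}$, and $\|\Theta^{s,\eta}\|\le C(|\eta|_2+I_0)$.*

*(ii) There is a regular decoupling field $u$ such that, almost surely, $u(t,\cdot)$ has slopes in $J_t$ for all $t$. Each solution in (i) almost surely satisfies (1.2) on $[s,T]$.*

*Proof.* Put $L=\max_{k\in J}|k|$.

(i) Call $s$ *good* if assertion (i) holds at $s$ with some constant $C_s$, and any two solutions on $[s,T]$ satisfy (4.4) on that interval. The time $T$ is good, and we put $v(T,\cdot)=g$.

Let $s<T$ be good. Almost surely, the function $q\mapsto Y^{s,q}_s$ on $\mathbb Q$ has slopes in $J_s$. Extend it by continuity to a function $v(s,\cdot)$ on $\mathbb R$, and put $v(s,x)=\overline k_sx$ on the exceptional null set. Comparing any solution on $[s,T]$ with $\Theta^{s,q}$ gives $|Y_s-v(s,q)|\le L|X_s-q|$ for all rational $q$. Hence

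$$Y_s=v(s,X_s)\quad\text{a.s.}\tag{5.1}$$

Now let $s\le T$ be good and let $0\le s'<s\le s'+\delta$. By (5.1), a triple is a solution on $[s',T]$ exactly when it solves (2.1) on $[s',s]$ with $\varphi=v(s,\cdot)$ and equals $\Theta^{s,X_s}$ on $[s,T]$. Theorems 4.2 and 4.3 therefore show that $s'$ is good. Since $|v(s,0)|_2\le C_sI_0$, we may take $C_{s'}=C(1+C_s)^2$. Every time is reached from $T$ in at most $\lceil T/\delta\rceil$ steps, which proves (i).

(ii) It remains to choose a progressively measurable version of $v$. We use the regularization of Fromm and Imkeller [4]. Let $t_n$ be the least multiple of $2^{-n}T$ that is at least $t$, and put

$$u(t,x)=\limsup_{n\to\infty}v(t_n,x).$$

For $t<T$, this is either finite for all $x$ or infinite for all $x$. In the latter case we put $u(t,x)=\overline k_tx$ instead. Then $u(T,\cdot)=g$, and $u(t,\cdot)$ has slopes in $J_t$ because the barriers are continuous. The field is progressively measurable for $(\mathcal F_{t+\rho})_t$ for every $\rho>0$, hence for the right-continuous filtration $(\mathcal F_t)$.

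For a solution on $[s,T]$, identity (5.1) holds almost surely at all multiples of $2^{-n}T$ in $[s,T]$, for all $n$ at once. On this event, for every $t\in[s,T]$,

$$|v(t_n,X_t)-Y_t|\le L|X_t-X_{t_n}|+|Y_{t_n}-Y_t|\to0 .$$

This proves (1.2). In particular, $u(t,0)=Y^{t,0}_t\in L^2(\mathcal F_t)$.

Finally, let $0<t_2-t_1\le\delta$. By Theorem 4.2, equation (2.1) with $\varphi=u(t_2,\cdot)$ has exactly one solution. The restriction of $\Theta^{t_1,\eta}$ is such a solution, and it satisfies (1.2). Thus $u$ is a decoupling field. ∎

## 6. Synthetic analysis

It remains to exhibit barriers under the hypotheses of [11].

The reflection $(Y,Z)\mapsto(-Y,-Z)$ turns (1.1) into an equation of the same type. It replaces $F_t(k)$ by $-F_t(-k)$, changes the signs of $h,\sigma_3,f_1$, and exchanges upper and lower barriers. Every statement therefore has a *mirror image*. Besides constants, we need only two barriers and their mirror images.

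**Lemma 6.1.** *Let $\varepsilon\ge0$.*

*(a) Suppose that $h\le a<c$, that $|1-\sigma_3k|\ge\kappa$ on $[a,c]$, and that $F_t(c)\le\varepsilon$. If $\varepsilon$ is small enough in terms of $T,K,\kappa,a,c$, there is an upper barrier with values in $[a,c]$.*

*(b) Suppose that $A\ge\max(1,K)$, $\Lambda\ge0$, and $F_t(k)\le\Lambda k+\varepsilon(k^2+k^3)$ for $k\ge A$. Put $R=Ae^{(\Lambda+1)T}$. If $\varepsilon(R+R^2)\le1$, there is an upper barrier with values in $[A,R]$.*

*Proof.* (a) By (3.1), $F_t$ has a Lipschitz constant $\lambda=\lambda(K,\kappa,a,c)$ on $[a,c]$. The function $k_t=c-(c-a)e^{-(\lambda+1)(T-t)}$ satisfies $k_T=a$ and

$$\dot k+F_t(k)\le-(\lambda+1)(c-k)+\varepsilon+\lambda(c-k)\le\varepsilon-(c-a)e^{-(\lambda+1)T}.$$

The right side is nonpositive for small $\varepsilon$.

(b) The function $k_t=Ae^{(\Lambda+1)(T-t)}$ satisfies $k_T\ge h$ and $\dot k+F_t(k)\le k\,[\varepsilon(R+R^2)-1]\le0$. ∎

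### 6.1. The case $\sigma=\sigma(t,x,y)$

Here (B1) holds with $\kappa=1$ on every interval, and $F_t(k)=f_1+a_1k+a_2k^2+a_3k^3$, where

$$a_1=f_2+b_1+\sigma_1f_3,\qquad a_2=b_2+f_3\sigma_2+b_3\sigma_1,\qquad a_3=\sigma_2b_3 .$$

Let $\overline h$ and $\overline F(t,k)$ be the essential suprema over $\omega$ of the suprema over $\theta,\theta'$ of $h$ and $F_t(k)$. Define $\underline h$ and $\underline F$ with infima. The *dominating ODEs* of [11] are

$$\overline{\mathbf y}_t=\overline h+\int_t^T\overline F(s,\overline{\mathbf y}_s)\,ds,\qquad \underline{\mathbf y}_t=\underline h+\int_t^T\underline F(s,\underline{\mathbf y}_s)\,ds.\tag{6.1}$$

**Theorem 6.2** ([11, Theorem 7.3]). *There is $\varepsilon=\varepsilon(T,K)>0$ with the following property. Suppose that $\sigma$ does not depend on $z$ and that one of these conditions holds:*

1. *$a_3\le-\rho|a_2|$ for some constant $\rho>0$;*
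2. *$a_3\le\varepsilon$, $a_2\le\varepsilon$, and $F_t(\lambda)\ge0$ for some constant $\lambda\le\underline h$;*
3. *$a_3\le\varepsilon$, $a_2\ge-\varepsilon$, and $F_t(\lambda)\le0$ for some constant $\lambda\ge\overline h$.*

*Then the ODEs (6.1) have bounded solutions, and (1.1) has a decoupling field with slopes in $[\underline{\mathbf y}_t,\overline{\mathbf y}_t]$. Moreover, (1.1) has a unique solution in $\mathbb L^2$, and*

$$\|\Theta\|^2\le C(|x|^2+I_0^2),\tag{6.2}$$

*where $C$ depends only on $T$, $K$ and a bound for $|\underline{\mathbf y}|$ and $|\overline{\mathbf y}|$.*

*Proof.* For $|k|\ge1$ we have $|f_1+a_1k|\le\Lambda|k|$ with $\Lambda=3K+K^2$.

In case 1, $k(a_2k^2+a_3k^3)\le0$ for $|k|\ge1/\rho$. So Lemma 6.1(b) and its mirror image, with $\varepsilon=0$ and $A=\max(1,K,1/\rho)$, give a pair of barriers. In case 2, take $\underline k\equiv\lambda$ and obtain $\overline k$ from Lemma 6.1(b) with $A=\max(1,K)$. Case 3 is the mirror image of case 2.

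The functions $\underline F\le\overline F$ are locally bounded and locally Lipschitz in $k$, uniformly in $t$. The comparison principle for scalar ODEs shows that the solutions of (6.1) exist on $[0,T]$ and satisfy $\underline k\le\underline{\mathbf y}\le\overline{\mathbf y}\le\overline k$. These solutions are themselves a pair of barriers, and we apply Theorem 5.1 to them. ∎

### 6.2. The general case $\sigma=\sigma(t,x,y,z)$

Fix constants $c_1>0$ and $0<c_2<c_3$ with $c_1c_3<1$. Put $\alpha_3=b_2-b_3\sigma_2/\sigma_3$, which changes sign under the reflection. The cases of [11, Theorem 7.4], as specified in Theorems 5.9–5.11 there, are the rows of Table 1 and their mirror images. In Case II, [11] also requires $\sigma_3$ to keep one sign, which we do not need.

**Table 1.** Hypotheses and the resulting slopes.

| Case | $\sigma_3$ | $h$ | Further conditions | Slopes of $u$ |
|---|---|---|---|---|
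| I | $\lvert\sigma_3\rvert\le c_1$ | $\lvert h\rvert\le c_2$ | $F_t(c_3)\le\varepsilon,\ F_t(-c_3)\ge-\varepsilon$ | $[-c_3,c_3]$ |
| II | $\lvert\sigma_3\rvert\ge1/c_1$ | $h\ge1/c_2$ | $F_t(1/c_3)\ge-\varepsilon,\ \alpha_3\le\varepsilon$ | $[1/c_3,\infty)$ |
| III(a) | $\sigma_3\le c_1$ | $0\le h\le c_2$ | $F_t(c_3)\le\varepsilon,\ f_1\ge0$ | $[0,c_3]$ |
| III(b) | $0\le\sigma_3\le c_1$ | $h\le c_2$ | $F_t(c_3)\le\varepsilon,\ \alpha_3\ge-\varepsilon$ | $(-\infty,c_3]$ |

As Section 6.3 shows, Case III(b) needs a further hypothesis. In that case we assume that $\sigma_3\ge c_0$ for some constant $c_0>0$ or, more generally, that for some constant $M\ge0$,

$$F_t(k)\ge-M|k|-\varepsilon k^2\qquad\text{for }k\le-1.\tag{6.3}$$

We can now prove the main theorem.

**Theorem 6.3** ([11, Theorem 7.4], with Case III(b) corrected). *There are $\varepsilon,C>0$, depending only on $T,K,c_1,c_2,c_3$, and in Case III(b) also on $c_0$ or $M$, with the following property. If one of the cases above or its mirror image holds, then:*

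*(i) FBSDE (1.1) has a regular decoupling field whose slopes lie in the interval shown in Table 1, or in its reflection for a mirror image;*

*(ii) FBSDE (1.1) has a unique solution in $\mathbb L^2$, and (6.2) holds.*

*Proof.* By Theorem 5.1 and symmetry, it suffices to find a pair of barriers for each row. Put $\kappa=1-c_1c_3$ and $A=\max(1,K)$. Rearranging (3.1) gives

$$F_t(k)-\alpha_3k^2=f_1+(f_2+b_1)k+\frac{f_3\sigma_1k+(f_3\sigma_2+b_3\sigma_1+b_3\sigma_2/\sigma_3)k^2}{1-\sigma_3k}.$$

Hence, for each $c_0>0$, there is $\Lambda=\Lambda(K,\kappa,c_0)$ such that

$$|F_t(k)-\alpha_3k^2|\le\Lambda|k|\quad\text{whenever }|\sigma_3|\ge c_0,\ \ |k|\ge1,\ \ |1-\sigma_3k|\ge\kappa|\sigma_3k|.\tag{6.4}$$

*Case I.* Condition (B1) holds on $J=[-c_3,c_3]$. Lemma 6.1(a) gives an upper barrier in $[c_2,c_3]$, and its mirror image gives a lower barrier in $[-c_3,-c_2]$.

*Case II.* For $k\ge1/c_3$ we have $|\sigma_3k|\ge1/(c_1c_3)$, so $|1-\sigma_3k|\ge\kappa|\sigma_3k|\ge\kappa$. The mirror image of Lemma 6.1(a) gives a lower barrier in $[1/c_3,1/c_2]$. Note that $A\ge h\ge1/c_2$. By (6.4) with $c_0=1/c_1$, we have $F_t(k)\le\Lambda k+\varepsilon k^2$ for $k\ge A$. So Lemma 6.1(b) gives an upper barrier in $[A,R]$. Take $J=[1/c_3,R]$.

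*Case III(a).* Condition (B1) holds on $J=[0,c_3]$. Since $F_t(0)=f_1\ge0$, we may take $\underline k\equiv0$. Lemma 6.1(a) gives an upper barrier in $[c_2,c_3]$.

*Case III(b).* Here $1-\sigma_3k\ge\kappa$ for all $k\le c_3$, and Lemma 6.1(a) gives an upper barrier in $[c_2,c_3]$. For $k\le-1$ we have $1-\sigma_3k\ge|\sigma_3k|$. Thus, if $\sigma_3\ge c_0$, then (6.4) implies (6.3). By (6.3), the mirror image of Lemma 6.1(b) gives a lower barrier in $[-R,-A]$. Take $J=[-R,c_3]$. ∎

**Remark 6.4.** The explicit barriers cost no generality. In [11], the smallness of $\varepsilon$ serves to keep the solutions of (6.1) in a compact interval on which (B1) holds. Whenever this happens, those solutions are a pair of barriers and Theorem 5.1 applies.

### 6.3. Regarding Case III(b)

Let $T=1$ and $0\le\rho\le1$, and consider

$$dX_t=Z_t\,dt+\big[(t+\rho)Z_t-2X_t\big]\,dB_t,\qquad dY_t=Z_t\,dB_t,\qquad Y_1=-\frac{X_1}{1+\rho}.$$

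Here $K=2$, $I_0=0$, $\sigma_3=t+\rho$, $h<0$, $f_1=\alpha_3=0$, and

$$F_t(k)=-\frac{2k^2}{1-(t+\rho)k}.$$

The last row of Table 1 therefore holds with $(c_1,c_2,c_3)=(2,\frac18,\frac14)$ and $\varepsilon=0$. For $\rho=0$, the quotient $\sigma_3$ vanishes only at $t=0$, where it can be redefined without changing the equation.

Put $\mathcal E_t=\exp(-B_t-t/2)$, so that $d\mathcal E=-\mathcal E\,dB$. Direct substitution shows that, for every $c\in\mathbb R$,

$$(X_t,Y_t,Z_t)=c\,\big(-(t+\rho)\mathcal E_t,\ \mathcal E_t,\ -\mathcal E_t\big)$$

is a solution in $\mathbb L^2$, with $X_0=-c\rho$ and $Y_0=c$.

For $\rho=0$ there are thus infinitely many solutions starting from $x=0$. This contradicts Theorem 7.4 of [11] as printed, and also Corollary 7.5 there. For $\rho>0$ we have $|Y_0|=|x|/\rho$, so the constant in (6.2) cannot depend on $T,K,c_1,c_2,c_3$ alone.

The gap lies in the proof of [11, Theorem 5.11]. Its lower bound needs an estimate like (6.3), which does not follow from $\alpha_3\ge-\varepsilon$ when $\sigma_3$ approaches zero. In the example with $\rho=0$, the solution of (6.1) is $-1/t$.

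### 6.4. Comparison with earlier arguments

The function $F$, the dominating ODEs and the sufficient conditions come from [11]. The backward induction in Section 5 is the scheme of [3, 11, 16], and the choice of a measurable version comes from [4]. The simplification lies in Section 4.

1. *The slope bound.* Lemma 3.2 and Theorem 4.3 replace the characteristic BSDE, the proof that $\Delta X$ never vanishes, and the quadratic comparison theorem [11, Theorem 4.2 and Lemma 3.2]. The closest earlier argument is Zhang's [17], for $\sigma$ independent of $z$. It already stops at the first zero of $\Delta X$ and observes that $\Delta Y$ vanishes there, but it then estimates the quotient by a change of measure and a limiting argument. The difference $\Delta Y-\hat Y\Delta X$ appears in [11, Theorems 4.4 and 8.6], with $\hat Y$ the solution of the characteristic BSDE. Putting a deterministic barrier in place of $\hat Y$ is what makes that BSDE unnecessary.

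2. *Local solvability.* Theorem 4.2 replaces the three local existence proofs in [11, Theorems 6.1–6.3]. Linear changes of variables are used there, in [1], and for linear equations in [9]. The two transformations in [11] alter the forward variable, so an auxiliary decoupling field must be inverted to recover the initial condition. The map $Y\mapsto Y-mX$ leaves $X$ unchanged, and (4.2) shows that centering at the midpoint of $J$ covers all cases at once.

## Appendix

*Proof of Lemma 4.1.* Let $t_2-t_1\le\delta\le1$. Here $C$ depends only on $K,\ell,r$. Let $\|\cdot\|_H$ be the norm of $L^2([t_1,t_2]\times\Omega)$, and give progressively measurable pairs $(y,z)$ the complete norm $N(y,z)=K\|y\|_H+\ell\|z\|_H$.

Given $(y,z)$, let $X$ solve the Lipschitz SDE

$$dX=b(t,X,y,z)\,dt+\sigma(t,X,y,z)\,dB,\qquad X_{t_1}=\eta .$$

By martingale representation there is a unique square integrable pair $(Y,Z)$ with

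$$Y_t=\varphi(X_{t_2})+\int_t^{t_2}f(s,X_s,y_s,z_s)\,ds-\int_t^{t_2}Z_s\,dB_s .$$

The standard estimates from Doob's inequality and Gronwall's lemma give

$$\|(X,Y,Z)\|\le C\big(|\eta|_2+|\varphi(0)|_2+I_0+N(y,z)\big).\tag{A.1}$$

The solutions of (2.1) correspond exactly to the fixed points of $(y,z)\mapsto(Y,Z)$.

For two inputs $(\eta,y,z)$ and $(\eta',y',z')$, put $n=N(\Delta y,\Delta z)$ and $a=\sup_t|\Delta X_t|_2$. Then

$$\|\Delta\sigma\|_H\le n+K\sqrt\delta\,a,\qquad \|\Delta b\|_H+\|\Delta f\|_H\le C(a+n).$$

Itô's isometry and the Cauchy–Schwarz inequality yield

$$a\le|\Delta\eta|_2+n+C\sqrt\delta\,(a+n),$$

$$\Big(|\Delta Y_t|_2^2+\mathbb E\int_t^{t_2}|\Delta Z_s|^2\,ds\Big)^{1/2}\le ra+C\sqrt\delta\,(a+n).\tag{A.2}$$

For small $\delta$, the first inequality gives $a\le2|\Delta\eta|_2+(1+C\sqrt\delta)n$. Since $\|\Delta Y\|_H\le\sqrt\delta\,\sup_t|\Delta Y_t|_2$, the second then gives

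$$N(\Delta Y,\Delta Z)\le C|\Delta\eta|_2+(\ell r+C\sqrt\delta)\,n .$$

Choose $\delta$ so that $\ell r+C\sqrt\delta\le\beta:=(1+\ell r)/2<1$. For fixed $\eta$ the map is then a contraction, which proves existence and uniqueness.

The norm of the fixed point is at most $(1-\beta)^{-1}$ times the norm of the image of $(0,0)$. Applying (A.1) to that image and then to the fixed point gives the first estimate in (4.1). For two fixed points we have $n\le C|\Delta\eta|_2$, hence $a\le C|\Delta\eta|_2$, and (A.2) gives the second estimate. ∎
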